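# An explicit equivariant fibration of the Berger space over the four-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette, Kitchloo and Shankar computed the Eells–Kuiper invariant of the Berger space $B=SO(5)/SO(3)$ and deduced that $B$ is abstractly diffeomorphic to an $S^3$-bundle over $S^4$. They left open how to find a bundle projection or a coboundary. We give a formula for a diffeomorphism from a linear $S^3$-bundle onto $B$ that is equivariant under a maximal torus of $SO(5)$. This symmetry is optimal: no non-abelian connected subgroup of $SO(5)$ preserves an $S^3$-fibration of $B$ over $S^4$. No torus-invariant fibration is a Riemannian submersion for Berger's metric. The method also gives explicit equivariant coboundaries for a two-parameter family of cohomogeneity one manifolds containing $B$.

## 1. Introduction

### Previous results

The Berger space is $B=SO(5)/SO(3)=Sp(2)/Sp(1)$, where the subgroup is embedded irreducibly. It is 2-connected and isotropy irreducible, with $H^4(B)=\mathbb Z/10$. Its normal homogeneous metric has positive curvature [Be].

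Grove and Ziller [GZ] asked whether $B$ is an $S^3$-bundle over $S^4$. Kitchloo and Shankar [KS] proved this up to PL homeomorphism. Goette, Kitchloo and Shankar [GKS] used $\eta$-invariants and machine computation to show that the Eells–Kuiper invariant of $B$ is $\pm27/1120$. By the classification in [CE], it follows that $B$ is diffeomorphic to the bundle $M_{-1,10}$.

Goette [Go] later computed the Eells–Kuiper invariants of the cohomogeneity one manifolds $M_{(p_-,q_-),(p_+,q_+)}$ of [GWZ], a family containing $B$, again through $\eta$-invariants. The invariants of the homogeneous $G_2$-structure on $B$ are now also known [Al].

These results identify manifolds by comparing invariants. They produce no map, and they do not say whether any isometries of $B$ respect a bundle structure. Two problems are recorded in [GKS]:

* "an explicit coboundary for the Berger space has not been found";
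* "If one could find an explicit smooth submersion to $S^4$, then we could check whether the positive curvature metric is a submersion metric."

To my knowledge both have remained open.

### New results

Let $S^3\subset\mathbb H$ and $S^1\subset\mathbb C$ be the unit spheres, and write $N(x)=x/|x|$. Let $T=\{\operatorname{diag}(\alpha,\beta):\alpha,\beta\in S^1\}$ be the maximal torus of $Sp(2)$. Put
$$A(z_1+z_2j)=N(\bar z_1^3+\bar z_2^3j),\qquad z_1+z_2j\in S^3,\quad z_1,z_2\in\mathbb C .$$
Take two copies of $\{\xi\in\mathbb H:|\xi|<\pi/2\}\times\mathbb H$, with coordinates $(\xi,v)$ and $(\xi',v')$. Glue them by
$$\xi=ru,\qquad \xi'=(\tfrac\pi2-r)u,\qquad v=A(u)\,v'u\qquad(0<r<\tfrac\pi2,\ u\in S^3).\tag{1}$$
The result is a Euclidean vector bundle $E$ of rank four over $S^4\subset\mathbb H\oplus\mathbb R$, with projection $(ru,v)\mapsto(u\sin2r,\cos2r)$. Since $A(\bar\beta u\alpha)=\beta^3A(u)\bar\alpha^3$, the torus $T$ acts on $E$ by the orthogonal bundle maps
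$$(\xi,v)\mapsto(\bar\beta\xi\alpha,\ \beta^3v\alpha),\qquad(\xi',v')\mapsto(\bar\beta\xi'\alpha,\ \alpha^3v'\beta).\tag{2}$$

**Theorem A.** *Formula (12) below defines a $T$-equivariant diffeomorphism $\Psi$ from the unit sphere bundle $S(E)$ onto the Berger space. In particular, $B$ has an explicit $T$-equivariant fibration over $S^4$ with fibre $S^3$, and $B$ equivariantly bounds the 3-connected manifold $D(E)$.*

The formula involves quaternionic algebra and two cutoff functions. The proof uses no index theory, surgery or machine computation.

Theorem A contains the main theorem of [GKS] and the diffeomorphism statement deduced from it. The map $A$ has degree $9$, so the clutching function in (1) is homotopic to $v'\mapsto u^9v'u$. Thus $S(E)=M_{-1,10}$, and by [Mi] the bundle $E$, suitably oriented, has Euler number $10$ and $p_1=\pm16$. The definition of the Eells–Kuiper invariant [EK], applied to $D(E)$, gives
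$$\operatorname{ek}(B)=\pm\frac{p_1^2-4\operatorname{sign}}{896}=\pm\frac{16^2/10-4}{896}=\pm\frac{27}{1120}.$$

We say that a group *preserves* a fibration if it permutes the fibres.

**Theorem B.** *Let $\Pi:B\to S^4$ be any smooth fibre bundle with fibre $S^3$.*

1. *Every closed connected subgroup of $SO(5)$ preserving $\Pi$ is a torus. So the symmetry in Theorem A is the largest possible among connected subgroups.*
2. *If a maximal torus preserves $\Pi$, then $\Pi$ is not a Riemannian submersion from the normal homogeneous metric to any metric on $S^4$.*

Part 2 carries out the check proposed in [GKS], for our fibration and for all others with the same symmetry. We make no claim about Riemannian submersions with less symmetry.

Let $\mathsf Q=\{\pm1,\pm i,\pm j,\pm k\}$. For $m,n\equiv1\pmod4$, let $B_{m,n}$ be the cohomogeneity one $S^3\times S^3$-manifold with principal isotropy group the diagonal $\Delta\mathsf Q$ and singular isotropy groups
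$$\{(e^{imt},e^{it})\}\cdot\Delta\mathsf Q,\qquad\{(e^{kt},e^{knt})\}\cdot\Delta\mathsf Q .$$
This is $M_{(m,1),(1,n)}$ in the notation of [Go], and $B_{-3,-3}=B$.

**Theorem C.** *For $m,n\neq1$, the manifold $B_{m,n}$ is $S^1\times S^1$-equivariantly diffeomorphic to the boundary of an explicit linear plumbing of three $D^4$-bundles over $S^4$. Up to sign, their Euler numbers are $(m^2-1)/8$, $8$ and $(n^2-1)/8$.*

The idea of the proof of Theorem A is to remove two 3-spheres from $B$. What remains is $S^4\times S^3$ with two disjoint sections over $S^3$ removed. We sweep out each twice-punctured $S^4$ by round 3-spheres and then restore the two removed spheres. The description of equivariant bundles over $S^4$ by their behaviour along the two Veronese surfaces, which underlies the argument, is due to Grove and Ziller [GZ].

## 2. A quaternionic model

Put $(e_1,e_2,e_3)=(i,j,k)$ and $h(a)=ai\bar a$ for $a\in S^3$. We use the classical vector-spinor model of the spin $3/2$ representation:
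$$W=\Big\{p\in\operatorname{Hom}_{\mathbb R}(\operatorname{Im}\mathbb H,\mathbb H):\sum_le_l\,p(e_l)=0\Big\},\qquad\langle p,q\rangle=\frac23\sum_l\overline{p(e_l)}\,q(e_l).$$
This is a two-dimensional right quaternionic Hermitian space. The group $S^3$ acts unitarily by $(g\cdot p)(\eta)=g\,p(\bar g\eta g)$. By the Clebsch–Gordan formula, $W$ is the irreducible representation $\operatorname{Sym}^3\mathbb C^2$.

Let $\mathcal F\cong Sp(2)$ be the space of orthonormal bases $(p,q)$ of $W$. Then $B=S^3\backslash\mathcal F$. The group $Sp(2)$ acts on $B$ from the right, through $SO(5)=Sp(2)/\{\pm1\}$, and $T$ acts by $[p,q]\mapsto[p\alpha,q\beta]$.

For real $\phi$, define an orthonormal basis of $W$ by
$$P_\phi(e_l)=\sin\big(\phi+\tfrac{2\pi(l-1)}3\big)e_l,\qquad Q_\phi(e_l)=\cos\big(\phi+\tfrac{2\pi(l-1)}3\big)e_l .$$
Put $w_1=P_0$ and $w_2=Q_0$. Then
$$(w_1a+w_2b)(i)=ib\qquad(a,b\in\mathbb H).\tag{3}$$
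All matrices refer to the basis $(w_1,w_2)$. Let $\rho(u)$ be the matrix of $u\in S^3$.

**Lemma 1.** *We have $\rho(z)=\operatorname{diag}(\bar z^3,z)$ for $z\in S^1$, and $\rho(j)=\operatorname{diag}(j,j)$. For $u=z_1+z_2j\in S^3$,*
$$\rho_{11}(u)=\bar z_1^3+\bar z_2^3j,\qquad\rho_{22}(u)=(3|z_1|^2-2)z_1+(3|z_2|^2-2)z_2j .$$
*In particular $|\rho_{11}(u)|\ge\frac12$, with equality exactly when $|z_1|=|z_2|$.*

*Proof.* If $p$ commutes with conjugation by $g$, then $g\cdot p=pg$. This gives $\rho(j)$ and $z\cdot w_2=w_2z$. The map $w_1$ kills $i$ and sends $j\zeta$ to $\frac{\sqrt3}2j\bar\zeta$ for $\zeta\in\mathbb C$. Hence
$$(z\cdot w_1)(j\zeta)=z\,w_1(jz^2\zeta)=w_1(j\zeta)\,\bar z^3 .$$

The automorphism $i\mapsto j\mapsto k\mapsto i$ of $\mathbb H$ now shows that $e^{jt}$ has matrix $\operatorname{diag}(e^{-3jt},e^{jt})$ in the basis $(P_{-2\pi/3},Q_{-2\pi/3})$. This basis differs from $(w_1,w_2)$ by a real rotation through $2\pi/3$. Therefore
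$$\rho_{11}(e^{jt})=\tfrac14e^{-3jt}+\tfrac34e^{jt}=\cos^3t+j\sin^3t,$$
$$\rho_{22}(e^{jt})=\tfrac34e^{-3jt}+\tfrac14e^{jt}=(3\cos^2t-2)\cos t+j(3\sin^2t-2)\sin t .$$
The general formulas follow because $S^3=S^1\{e^{jt}\}S^1$. Finally, $|z_1|^6+|z_2|^6\ge\frac14$, with equality only for $|z_1|=|z_2|$. ∎

### The sphere of lines

Let $\mathbb P$ be the space of quaternionic lines in $W$, with distance $d(p\mathbb H,p'\mathbb H)=\arccos|\langle p,p'\rangle|$ for unit vectors $p,p'$. It is a round 4-sphere of diameter $\pi/2$, and $L^\perp$ is the antipode of $L$. Put $L_\phi=P_\phi\mathbb H$. By (3) and equivariance,
$$bL_0=\{p\in W:p(h(b))=0\}\qquad(b\in S^3).\tag{4}$$

For $y\in\mathbb H$, let $R(y)=\exp\begin{pmatrix}0&-\bar y\\y&0\end{pmatrix}$. For $r\in\mathbb R$ and $x,a,c\in S^3$,
$$R(rx)w_1=w_1\cos r+w_2x\sin r,\qquad R(rx)w_2=-w_1\bar x\sin r+w_2\cos r,\tag{5}$$
$$\operatorname{diag}(a,c)\,R(y)\operatorname{diag}(a,c)^{-1}=R(cy\bar a).\tag{6}$$
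The map $y\mapsto R(y)L_0$ is the Riemannian exponential map at $L_0$. It takes $\{|y|<\pi/2\}$ diffeomorphically onto $\mathbb P\setminus\{L_0^\perp\}$.

By Lemma 1, $d(L_0,uL_0)\le\pi/3$. So there is a unique smooth map $Y:S^3\to\mathbb H$ with $|Y|\le\pi/3$ and $R(Y(u))L_0=uL_0$. Explicitly, $Y=\arccos|\rho_{11}|\cdot N(\rho_{21}\bar\rho_{11})$, with $Y=0$ where $\rho_{21}=0$. The matrix $R(Y(u))^{-1}\rho(u)$ preserves $L_0$, so it is diagonal. Comparing diagonal entries gives
$$\rho(u)=R(Y(u))\operatorname{diag}(A(u),C(u)),\qquad A=N\rho_{11},\quad C=N\rho_{22}.\tag{7}$$
This $A$ is the map defined in the introduction.

### Orbits in $\mathbb P$

For $(p,q)\in\mathcal F$ and $L=p\mathbb H$, consider the traceless quadratic form $X_L(\eta)=|q(\eta)|^2-|p(\eta)|^2$ on $\operatorname{Im}\mathbb H$. It depends linearly and equivariantly on the reflection $qq^*-pp^*$. These reflections form a round sphere in the five-dimensional space of traceless self-adjoint endomorphisms of $W$. The traceless quadratic forms are an irreducible five-dimensional representation, so this nonzero linear map is an isomorphism and a homothety. Thus $L\mapsto X_L$ identifies $\mathbb P$ equivariantly with a round sphere of quadratic forms.

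The form $X_{L_\phi}$ is diagonal, with entries $\cos(2\phi+4\pi(l-1)/3)$. By the spectral theorem, every line is $gL_\phi$ for some $g\in S^3$ and a unique $\phi=\phi(L)\in[0,\pi/6]$. We have
$$\cos6\phi(L)=4\det X_L,\qquad\phi(L^\perp)=\tfrac\pi6-\phi(L).$$
The function $\phi$ is continuous. It is smooth away from the two Veronese surfaces
$$V_+=S^3L_0=\{\phi=0\},\qquad V_-=S^3L_0^\perp=\{\phi=\pi/6\}.$$

If $p$ is a unit vector with $\phi(p\mathbb H)>0$, then $p:\operatorname{Im}\mathbb H\to\mathbb H$ is injective, since $P_\phi$ is injective for $0<\phi\le\pi/6$. Let $\nu(p)\in S^3$ be the unit normal to its image for which $(\nu(p),p(i),p(j),p(k))$ is positively oriented. Then $\nu$ is smooth, and
$$\nu(g\cdot p\,a)=g\,\nu(p)\,a,\qquad\nu(w_2)=1,\qquad\nu(P_{\pi/6})=-1 .$$

## 3. Proof of Theorem A

Fix two smooth functions:

* $\chi:[0,\pi/6]\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\pi/18,\pi/6]$;
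* $\kappa:[0,\pi/2]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $\pi/2$, with $0\le\kappa'\le3/4$.

The second exists because $3\pi/8>1$.

For a unit vector $p\in W$ and a unit imaginary quaternion $\eta$, put
$$\sigma(p,\eta)=\chi\,p(\eta)+(1-\chi)\,\nu(p),\qquad\chi=\chi(\phi(p\mathbb H)).$$
The second term is zero near the set where $\nu$ is undefined, so $\sigma$ is smooth. It has three properties.

* **(S1)** $\sigma(g\cdot p\,a,\ g\eta\bar g)=g\,\sigma(p,\eta)\,a$ for $g,a\in S^3$.
* **(S2)** $\sigma(p,\eta)=\nu(p)$ if $\phi(p\mathbb H)\ge\pi/18$.
* **(S3)** $\sigma(p,h(b))=0$ if and only if $p\mathbb H=bL_0$.

The first two are immediate. For (S3), if $\phi(p\mathbb H)>0$, then $p(\eta)$ and $\nu(p)$ are nonzero and orthogonal, so $\sigma\ne0$. If $\phi(p\mathbb H)=0$, then $\sigma=p(\eta)$ and (4) applies.

### Step 1. Two 3-spheres and their neighbourhoods

Define disjoint $T$-invariant subsets of $B$ by
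$$\Sigma_+=\{[p,q]:p\mathbb H=\nu(q)L_0\},\qquad\Sigma_-=\{[p,q]:q\mathbb H=\nu(p)L_0\}.$$
Each condition includes the requirement that $\nu$ be defined.

On the open set where $\nu(q)$ is defined, every point of $B$ has a unique representative with $\nu(q)=1$. For this representative, $q$ is determined smoothly by $p$. So this open set is diffeomorphic to the set of unit vectors $p$ with $p\mathbb H\notin V_-$, and $\Sigma_+$ corresponds to the unit sphere of $L_0$. Consequently, for small $\varepsilon$,
$$\psi_+(y,v)=\big[R(y)w_1v,\ \ R(y)w_2\,\overline{\nu(R(y)w_2)}\big],\qquad|y|<\varepsilon,\ v\in S^3,$$
is a diffeomorphism onto an open neighbourhood of $\Sigma_+$. It takes $\{0\}\times S^3$ onto $\Sigma_+=\{[w_1v,w_2]\}$. Interchanging the two entries gives a corresponding chart $\psi_-$ around $\Sigma_-$.

### Step 2. The complement

Put $B^\circ=B\setminus(\Sigma_+\cup\Sigma_-)$ and
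$$\Omega=\{(L,u)\in\mathbb P\times S^3:L\ne L_0,\ L\ne uL_0^\perp\}.$$

**Lemma 2.** *For $(p,q)\in\mathcal F$, the system*
$$a=N\sigma(p,h(b)),\qquad b=N\sigma(q,h(a))\tag{8}$$
*has a solution $(a,b)\in S^3\times S^3$ exactly when $[p,q]\in B^\circ$, and the solution is then unique. The map $\Theta[p,q]=(\bar b\cdot p\mathbb H,\ \bar ba)$ is a diffeomorphism $B^\circ\to\Omega$. It carries the $T$-action to $(L,u)\mapsto(\bar\beta L,\bar\beta u\alpha)$.*

*Proof.* Since $\phi(p\mathbb H)+\phi(q\mathbb H)=\pi/6$, the open sets $\{\phi(q\mathbb H)>\pi/18\}$ and $\{\phi(p\mathbb H)>\pi/18\}$ cover $\mathcal F$. On the first set, (S2) reduces the second equation to $b=\nu(q)$. By (S3), the first equation then defines $a$ exactly when $[p,q]\notin\Sigma_+$. The second set is symmetric. This proves existence, uniqueness and smooth dependence.

Conversely, fix a triple $(L,a,b)$ and unit vectors $p_0\in L$, $q_0\in L^\perp$. By (S1) and (S3), there are unit vectors $p\in L$, $q\in L^\perp$ satisfying (8) exactly when $L\ne bL_0$ and $L^\perp\ne aL_0$. They are then unique:
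$$p=p_0\,\overline{N\sigma(p_0,h(b))}\;a,\qquad q=q_0\,\overline{N\sigma(q_0,h(a))}\;b.\tag{9}$$
These expressions do not depend on the choice of $p_0,q_0$, and they are smooth in $(L,a,b)$.

Thus $(p,q)\mapsto(p\mathbb H,a,b)$ is a diffeomorphism from the preimage of $B^\circ$ onto the set of such triples. By (S1) it commutes with the left $S^3$-actions. Dividing by $S^3$, that is, normalising $b=1$, gives $\Theta$. Finally, $h(a\alpha)=h(a)$ for $\alpha\in S^1$. So replacing $(p,q)$ by $(p\alpha,q\beta)$ replaces $(a,b)$ by $(a\alpha,b\beta)$. ∎

### Step 3. Sweeping by round spheres

**Lemma 3.** *The map*
$$\Lambda:(0,\tfrac\pi2)\times S^3\times S^3\to\Omega,\qquad\Lambda(r,u,x)=\big(R(\kappa(r)Y(u))\,R(rx)\,L_0,\ u\big),$$
*is a diffeomorphism. In these coordinates $T$ acts by*
$$(r,u,x)\mapsto(r,\ \bar\beta u\alpha,\ \bar\beta x\bar\beta^3).\tag{10}$$
*If $\kappa(r)=1$ and $(L,u)=\Lambda(r,u,x)$, then*
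$$\bar uL^\perp=R(r'x')L_0,\qquad\text{where }r'=\tfrac\pi2-r,\quad x'=-\overline{C(u)}\,x\,A(u).\tag{11}$$

*Proof.* Fix $u$. The curve $c(r)=R(\kappa(r)Y(u))L_0$ runs from $L_0$ to $uL_0$ with speed at most $\frac34\cdot\frac\pi3=\frac\pi4<1$. For fixed $r$, the first component of $\Lambda$ parametrises the sphere of radius $r$ about $c(r)$.

For $L\in\mathbb P$, the function $f(r)=r-d(L,c(r))$ increases at rate at least $1-\pi/4$. Its endpoint values are
$$f(0)=-d(L,L_0),\qquad f(\pi/2)=d(L,uL_0^\perp).$$
Hence $f$ has a zero in $(0,\pi/2)$ exactly when $(L,u)\in\Omega$, and this zero is unique. At the zero the distance lies in $(0,\pi/2)$, where it is smooth. By the implicit function theorem, $r$ depends smoothly on $(L,u)$. So does $x$, which is determined by $R(rx)L_0=R(-\kappa(r)Y(u))L$. Thus $\Lambda$ is a diffeomorphism.

Lemma 1 and (6) give $\rho(\bar\beta)R(y)\rho(\beta)=R(\bar\beta y\bar\beta^3)$. Hence $Y(\bar\beta u\alpha)=\bar\beta Y(u)\bar\beta^3$, and (10) follows.

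If $\kappa(r)=1$, then (6) and (7) give $\bar uL=R(r\bar CxA)L_0=R(-rx')L_0$. By (5), $R(-rx')w_2=R(r'x')w_1\,\overline{x'}$. This proves (11). ∎

### Step 4. The formula

For $s\in[0,1]$ and $u\in S^3$, put
$$J_s(u)=N\big(s\,\rho_{22}(u)-(1-s)\,iu\big).$$
By Lemma 1, the argument of $N$ is obtained from $u=z_1+z_2j$ by multiplying $z_1$ and $z_2$ by complex numbers with imaginary part $-(1-s)$. So it is nonzero for $s<1$. It is nonzero for $s=1$ by (7). Thus $J$ is smooth, and
$$J_0(u)=-iu,\qquad J_1(u)=C(u),\qquad J_s(\bar\beta u\alpha)=\bar\beta J_s(u)\alpha .$$

For a point $(ru,v)\in S(E)$ with $0<r<\pi/2$, set
$$x=J_{\kappa(r)}(u)\,i\,\bar v,\qquad M=R(\kappa(r)Y(u))\,R(rx),\qquad p_0=Mw_1,\quad q_0=Mw_2,$$
and define
$$\boxed{\ \Psi(ru,v)=\Big[\,p_0\,\overline{N\sigma(p_0,i)}\;u,\ \ q_0\,\overline{N\sigma(q_0,ui\bar u)}\,\Big].\ }\tag{12}$$
By (9), $\Psi(ru,v)=\Theta^{-1}\Lambda(r,u,x)$. The substitution $(r,u,v)\mapsto(r,u,x)$ is a diffeomorphism and carries the action (2) to the action (10). So $\Psi$ is a $T$-equivariant diffeomorphism from the complement of the two polar fibres of $S(E)$ onto $B^\circ$.

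### Step 5. Extension over the polar fibres

*Near $r=0$.* Here $\kappa=0$, so $M=R(rx)$ and $x=-iui\bar v$. For small $r$ we have $\sigma(q_0,\cdot)=\nu(q_0)$. By (3) and (5),
$$N\sigma(p_0,i)=N(p_0(i))=ix=ui\bar v .$$
The first entry of (12) is therefore $p_0\,v\,\bar i\,\bar u\,u=-p_0vi$. With $\xi=ru$, this says
$$\Psi(\xi,v)=\psi_+(-i\xi i\bar v,\ -vi).$$
The map $(\xi,v)\mapsto(-i\xi i\bar v,-vi)$ is a diffeomorphism of $\{|\xi|<\varepsilon\}\times S^3$. So $\Psi$ extends over $\xi=0$ as a local diffeomorphism, taking that fibre bijectively onto $\Sigma_+$.

*Near $r=\pi/2$.* Here $\kappa=1$ and $x=C(u)i\bar v$. By (1) and (11),
$$x'=-i\,\bar v\,A(u)=-i\,\bar u\,\overline{v'} .$$
The point $\Psi(ru,v)$ corresponds under (9) to the triple $(L,u,1)$, where $L=ML_0$. It equally corresponds to $(\bar uL,1,\bar u)$. By (11), we may apply (9) to the latter triple with $p_0=R(r'x')w_2$ and $q_0=R(r'x')w_1$. For small $r'$,
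$$\sigma(p_0,\cdot)=\nu(p_0),\qquad N\sigma(q_0,i)=ix'=\bar u\,\overline{v'} .$$
Hence $p=p_0\overline{\nu(p_0)}$ and $q=q_0v'u\bar u=q_0v'$. With $\xi'=r'u$, this says
$$\Psi(\xi',v')=\psi_-(-i\,\overline{\xi'}\,\overline{v'},\ v').$$
So $\Psi$ also extends over $\xi'=0$ as a local diffeomorphism, taking that fibre bijectively onto $\Sigma_-$.

The extended map $\Psi:S(E)\to B$ is a bijective local diffeomorphism. It is equivariant by continuity. This proves Theorem A. ∎

**The projection.** The resulting fibration $B\to S^4$ sends $\Sigma_\pm$ to $(0,\pm1)$. For $[p,q]\in B^\circ$, solve the triangular system (8) and put $u=\bar ba$. Let $r$ be the unique solution of
$$r=d\big(\bar b\cdot p\mathbb H,\ R(\kappa(r)Y(u))L_0\big),$$
whose right side is a contraction in $r$. Then $[p,q]$ maps to $(u\sin2r,\cos2r)$.

## 4. Proof of Theorem B

We use three classical facts.

* The fixed set of a smooth action of $S^1$ (respectively $\mathbb Z/3$) on a sphere is empty or an integral (respectively mod 3) homology sphere of even codimension. For a circle action, it has the same Euler characteristic as the sphere [Br].
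* Smooth actions of $S^1$ or $S^1\times S^1$ on $S^3$ with finite kernel are equivalent to linear actions [Or, Ne].
* The localisation formula holds in equivariant cohomology [AB].

By Lemma 1, an element of $Sp(2)$ has a fixed point in $B$ exactly when it is conjugate to some $\operatorname{diag}(\bar z^3,z)$.

### Part 1

Suppose that a non-abelian closed connected subgroup preserves $\Pi$. Then so does the image of a nontrivial homomorphism $S^3\to Sp(2)$. Up to conjugacy, this homomorphism is $\rho$, $g\mapsto\operatorname{diag}(g,1)$ or $g\mapsto\operatorname{diag}(g,g)$.

The group $\rho(S^3)$ fixes a point of $B$ and acts irreducibly on the tangent space there. So it cannot preserve the vertical subspace.

In the other two cases, let $K$ be the image in $SO(5)$, so that $K\cong S^3$ or $K\cong SO(3)$ respectively. Let $Z\subset K$ be a circle. Comparing eigenvalues with $\operatorname{diag}(\bar z^3,z)$ gives the following.

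* If $K\cong S^3$, the elements of $Z$ with a fixed point in $B$ are exactly those of its subgroup $\mathbb Z/3$.
* If $K\cong SO(3)$, all isotropy groups of $Z$ on $B$ have order at most $2$.

In particular $K$ has finite isotropy groups on $B$. It acts smoothly on the base $S^4$. The fibre over a $K$-fixed point is then a single orbit, and it is simply connected. Hence:

$(*)$ *If $K$ fixes $y\in S^4$, then $K\cong S^3$ and $K$ acts freely on $\Pi^{-1}(y)$.*

The fixed set $F$ of $Z$ in $S^4$ is either connected of dimension $2$ or $4$, or consists of two points. We exclude each possibility.

*Case 1: $F$ is connected and $K$ has a fixed point $y$.* By $(*)$, $K\cong S^3$. The fixed set $F'$ of $\mathbb Z/3$ in $S^4$ contains $F$, so it is connected. The fixed set $B^{\mathbb Z/3}$ is compact and nonempty. The map $B^{\mathbb Z/3}\to F'$ is a submersion, because a surjective equivariant linear map is surjective on invariant vectors. Hence it is onto. So $\mathbb Z/3$ has a fixed point over $y$, contradicting $(*)$.

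*Case 2: $F$ is connected and $K$ has no fixed point.* Then $\dim F=2$, and the $K$-orbit of each $y\in F$ is two-dimensional. The circle $Z$ rotates the tangent plane of this orbit, which is therefore complementary to $T_yF$. So the action map $K/Z\times F\to S^4$ is a local diffeomorphism of closed connected manifolds. It is a covering, hence a diffeomorphism. This is impossible, since $K/Z=S^2$.

*Case 3: $F$ consists of two points.* By the Gysin sequence, the Euler number $e$ of $\Pi$ satisfies $|e|=10$. Localising the Euler class of the Borel construction of $\Pi$ gives
$$e=\sum_{y\in F}\pm\frac{m_1(y)\,m_2(y)}{n_1(y)\,n_2(y)} .$$
Here $n_1,n_2\ge1$ are the weights of $Z$ on $T_yS^4$, and $m_1,m_2\ge1$ are the weights of its action on the fibre over $y$. The latter are orders of isotropy groups.

If $K\cong SO(3)$, each term has absolute value at most $4$. If $K\cong S^3$ and $K$ fixes $y$, the term has absolute value at most $1$, by $(*)$. If $K\cong S^3$ does not fix $y$, the tangent plane of the orbit of $y$ has weight $2$, so the term has absolute value at most $9/2$. Thus $|e|\le9$, a contradiction. ∎

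### Part 2

After conjugating, we may assume that $T$ preserves $\Pi$.

*Claim 1: $\Sigma_+$ and $\Sigma_-$ are fibres of $\Pi$.*

The point $o=[w_1,w_2]\in\Sigma_+$ is fixed by the circle $Z_1=\{(\bar z^3,z)\}\subset T$. As a representation of this circle, with subscripts denoting weights,
$$T_oB=\mathbb R\oplus\mathbb C_2\oplus\mathbb C_4\oplus\mathbb C_6 .$$
The summand $\mathbb R$ is tangent to the $T$-orbit of $o$. The vertical space at $o$ is invariant and three-dimensional, so it equals $\mathbb R\oplus\mathbb C_\ell$ for some $\ell\in\{2,4,6\}$. In particular $T$ fixes $\Pi(o)$ and acts with finite kernel on the fibre $\Sigma$ through $o$.

This action on $\Sigma\cong S^3$ is equivalent to a linear one. So a second circle $Z_2\ne Z_1$ of $T$ has fixed points in $\Sigma$, and $Z_1\cap Z_2$ acts trivially on $\Sigma$. The circle $Z_2$ is conjugate to $Z_1$ in $Sp(2)$, so it is one of
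$$\{(z^3,z)\},\qquad\{(z,\bar z^3)\},\qquad\{(z,z^3)\}.$$
These meet $Z_1$ in groups of order $6$, $8$ and $10$. The order of $Z_1\cap Z_2$ must divide $\ell$, so it is $6$.

Thus the subgroup $\Gamma\subset Z_1$ of order $6$ fixes $\Sigma$ pointwise. It also fixes $\Sigma_+=\{[w_1v,w_2]\}$ pointwise, because $z^3=\pm1$ commutes with $v$. The component of $B^\Gamma$ through $o$ has dimension three, so it equals both $\Sigma$ and $\Sigma_+$. Interchanging $p$ and $q$ gives the same conclusion for $\Sigma_-$.

*Claim 2: the distance to $\Sigma_-$ is not constant on $\Sigma_+$.*

Scale the bi-invariant metric on $\mathcal F$ so that $(p,q)\mapsto p\mathbb H$ is a Riemannian submersion onto $\mathbb P$. For $a\in S^3$, the curve
$$\gamma_a(\phi)=(P_\phi a,\ Q_\phi),\qquad0\le\phi\le\pi/6,$$
is horizontal for this submersion, has length $\pi/6$, and starts over $\Sigma_+$. By (4) and $\nu(P_{\pi/6}a)=-a$, it ends over $\Sigma_-$ exactly when $Q_{\pi/6}(h(a))=0$, that is, when $h(a)=\pm k$. So some points of $\Sigma_+$ lie within distance $\pi/6$ of $\Sigma_-$.

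Suppose that $o$ is such a point. Then a geodesic in $\mathcal F$ of length at most $\pi/6$ joins $(w_1,w_2)$ to the preimage of $\Sigma_-$. Its projection to $\mathbb P$ joins $L_0$ to $V_-$. By Lemma 1,
$$d(L_0,uL_0^\perp)=\arcsin|\rho_{11}(u)|\ge\pi/6,$$
with equality exactly for $u\in S^1e^{j\pi/4}S^1$. Hence the points of $V_-$ nearest to $L_0$ form a single $S^1$-orbit, which is that of $L_{\pi/6}$.

Our geodesic must therefore be the horizontal lift of $\phi\mapsto zL_\phi$ for some $z\in S^1$. This lift is $(z\cdot P_\phi z^3,\ z\cdot Q_\phi\bar z)$. Its endpoint in $B$ is a $T$-translate of $[\gamma_1(\pi/6)]$, which is not in $\Sigma_-$ because $h(1)=i$. This contradiction proves Claim 2.

The fibres of a Riemannian submersion of closed manifolds are equidistant, so the two claims prove Part 2. ∎

## 5. Proof of Theorem C

### The manifolds

Let $\mathrm{Pin}(2)=S^1\cup jS^1$ be the stabiliser of $L_0$. It acts on the disc $U=\{\zeta\in\mathbb C:|\zeta|<\pi/6\}$ by $z*\zeta=z^4\zeta$ and $j*\zeta=\bar\zeta$. By Lemma 1 and (6), the map $[g,\zeta]\mapsto gR(\zeta)L_0$ is well defined on $S^3\times_{\mathrm{Pin}(2)}U$. It is the normal exponential map of $V_+$ and a diffeomorphism onto $\mathbb P\setminus V_-$.

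For $m\equiv1\pmod4$, define a homomorphism $\lambda_m:\mathrm{Pin}(2)\to S^3$ by $\lambda_m(z)=z^m$ and $\lambda_m(j)=j$. Following [GZ], consider the principal $S^3$-bundle
$$S^3\times_{\mathrm{Pin}(2)}(U\times S^3)\to\mathbb P\setminus V_-,\qquad[g\tau,\zeta,a]=[g,\ \tau*\zeta,\ \lambda_m(\tau)a].$$
For real $\zeta>0$, put $\nu[g,\zeta,a]=ga$. This is well defined because the stabiliser of $\zeta$ is $\mathsf Q$, on which $\lambda_m$ is the identity. The map $\nu$ trivialises the bundle away from $V_+$. We use this trivialisation to extend the bundle over $V_-$, and call the result $\mathcal P_m\to\mathbb P$. It carries a left $S^3$-action, and $\nu(g\cdot p\,a)=g\nu(p)a$.

Let $\mathcal F_{m,n}$ be the space of pairs $(p,q)\in\mathcal P_m\times\mathcal P_n$ lying over antipodal points $L,L^\perp$. The left $S^3$-action on it is free, since at least one of $\nu(p),\nu(q)$ is defined. The quotient has a cohomogeneity one right action of $S^3\times S^3$. Its isotropy groups along the lift of $L_\phi$ with $\nu(p)=\nu(q)=1$ are those listed in the introduction. So the quotient is $B_{m,n}$.

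### An evaluation map

For a nonzero integer $\ell$, let $\zeta^{\langle\ell\rangle}$ mean $\zeta^\ell$ if $\ell>0$ and $\bar\zeta^{-\ell}$ if $\ell<0$. For $m\ne1$ and a unit vector $\eta=ti+\omega j$, with $t\in\mathbb R$ and $\omega\in\mathbb C$, put
$$G_m(\zeta,\eta)=t\,i\,\zeta^{\langle(1-m)/4\rangle}+\omega^{\langle(1+m)/2\rangle}j .$$
Conjugation by $z$ sends $(t,\omega)$ to $(t,z^2\omega)$, and conjugation by $j$ sends it to $(-t,\bar\omega)$. It follows that
$$G_m(\tau*\zeta,\ \tau\eta\bar\tau)\,\lambda_m(\tau)=\tau\,G_m(\zeta,\eta)\qquad(\tau\in\mathrm{Pin}(2)).$$
Hence $p(\eta):=g\,G_m(\zeta,\bar g\eta g)\,a$ is well defined and smooth for $p=[g,\zeta,a]$.

For real $\zeta>0$, the quaternion $G_m$ is imaginary and nonzero. So $p(\eta)$ is nonzero and orthogonal to $\nu(p)$. For $\zeta=0$, we have $p(h(b))=0$ exactly when $h(b)=\pm h(g)$, that is, when $p$ lies over $bL_0$.

The formula for $\sigma$ in Section 3 therefore defines maps on $\mathcal P_m$ and $\mathcal P_n$ satisfying (S1)–(S3), where $p\mathbb H$ now means the base point of $p$. Define $\Sigma_\pm$ as before. The proof of Lemma 2 applies unchanged, and Lemma 3 concerns only $\Omega$. So $B_{m,n}\setminus(\Sigma_+\cup\Sigma_-)$ has coordinates $(r,u,x)$, in which the torus acts by (10).

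### The two ends

The map $(\omega,\zeta)\mapsto\exp(\omega j)R(\zeta)L_0$ gives local coordinates on $\mathbb P$ near $L_0$. Let $s(y)$ be the point $[\exp(\omega j),\zeta,1]$ lying over $R(y)L_0$. This local section satisfies $z\cdot s(y)=s(zyz^3)\,z^m$.

As in Step 1, normalising $\nu(q)=1$ and writing $p=s(y)v$ identifies $\Sigma_+\cup\{r\le\varepsilon\}$ with $\{|y|\le\varepsilon\}\times S^3$. On its boundary, $y=\varepsilon x$ and
$$u=f_m(x)\,v,\qquad f_m(x):=N\big(s(\varepsilon x)(i)\big).$$
Now $s(y)(i)=\exp(\omega j)\,G_m(\zeta,\ i\exp(2\omega j))$. Up to the factor $\exp(\omega j)$ and positive rescalings of its two complex components, this is
$$i\,\zeta^{\langle(1-m)/4\rangle}+(2i\omega)^{\langle(1+m)/2\rangle}j .$$
Hence $\deg f_m=\pm(m^2-1)/8$.

Symmetrically, using (11), the set $\Sigma_-\cup\{r\ge\pi/2-\varepsilon\}$ is a copy of $D^4\times S^3$ with boundary coordinates $(x',v')$, where $\bar u=f_n(x')v'$.

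The region between the two ends is an equivariant product. Thus $B_{m,n}$ is the union of two copies of $D^4\times S^3$, glued by the composite
$$(x,v)\mapsto(x,u)\mapsto(x',u)\mapsto(x',v'),$$
where
$$u=f_m(x)\,v,\qquad x'=-\overline{C(u)}\,x\,A(u),\qquad v'=\overline{f_n(x')}\,\bar u.\tag{13}$$
The three maps are equivariant for the actions
$$v\mapsto\bar\beta^mv\alpha,\quad x\mapsto\bar\beta x\bar\beta^3,\quad u\mapsto\bar\beta u\alpha,\quad x'\mapsto\bar\alpha x'\bar\alpha^3,\quad v'\mapsto\bar\alpha^nv'\beta .$$

### The plumbing

Each map in (13) fixes one variable and is orthogonal in the other. Take four copies of $D^4\times D^4$, with coordinates $(x,v)$, $(x,u)$, $(x',u)$ and $(x',v')$. Glue consecutive copies by the formulas (13), along $\{|x|=1\}$, $\{|u|=1\}$ and $\{|x'|=1\}$ respectively, and smooth the corners equivariantly.

Any two consecutive copies form a $D^4$-bundle over $S^4$, and the union is the linear plumbing of these three bundles. Its boundary consists of $\{|v|=1\}$ in the first copy and $\{|v'|=1\}$ in the last, glued by the composite above. So the boundary is equivariantly diffeomorphic to $B_{m,n}$.

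The outer bundles have Euler numbers $\pm\deg f_m$ and $\pm\deg f_n$. The homotopy $J_s$ shows that $\deg C=1$, so the middle bundle has Euler number $\pm(\deg A-\deg C)=\pm8$. This proves Theorem C. ∎
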